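\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Counting quadrilaterals by eigenvalues: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract:}
Suppose that a graph $G$ has $m$ edges and spectral radius at least
$\sqrt m$, and is not a star. Ning and Zhai [Electron. J. Combin., 2025]
showed that $G$ has at least $m^2/2000$ 4-cycles when
$m\geq3.6\times10^9$. We give a one-page proof of their theorem. It uses
only the eigenvalue equation and the Cauchy--Schwarz inequality, and it
works for all $m\geq170$. As a supplement, we deduce from the same key
lemma that $G$ has at least $m^2/8-O(m^{3/2})$ 4-cycles, where the order
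of the error term is best possible.

\section{Introduction}

This note is about the number of 4-cycles that a large spectral radius
forces in a graph of given size. We write $\lambda(G)$ for the spectral
radius of a graph $G$ and $f(G)$ for its number of 4-cycles. A
\emph{star} is a graph in which one vertex meets every edge, so a star may
have isolated vertices.

A star with $m$ edges has spectral radius $\sqrt m$ and no cycle.
Nikiforov \cite{N09} proved that, for $m\geq10$, any larger spectral
radius forces a 4-cycle. Zhai, Lin and Shu \cite{ZLS21} found a large
$K_{2,t}$ under this condition, and hence $\Omega(m)$ 4-cycles. The
correct order of magnitude was obtained by Ning and Zhai.

\begin{thm}[\cite{NZ25}]\label{Thm:NZ}
If $G$ has $m\geq3.6\times10^9$ edges, $\lambda(G)\geq\sqrt m$, and $G$ is
not a star, then $f(G)\geq\frac{m^2}{2000}$.
\end{thm}

Later, Li, Liu and Zhang determined the optimal constant.

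\begin{thm}[\cite{LLZ26}]\label{Thm:LLZ}
If $G$ has $m$ edges and $\lambda(G)>\sqrt m$, then
$f(G)\geq(\frac18-o(1))m^2$. The constant $\frac18$ is best possible.
\end{thm}

Li, Lin, Liu and Zhang \cite{LLLZ26} extended Theorem \ref{Thm:LLZ} to
$K_{t,t}$ and $C_{2t}$. All three papers pass to a suitable subgraph and
analyze its structure, mainly because degenerate closed walks of length
four can be as numerous as 4-cycles. The proof in \cite{NZ25} deletes
edges of small Perron weight one at a time and then studies the degrees
in what remains. The proof in \cite{LLZ26} combines a bound on the maximum
degree, recently sharpened with a short proof by Li \cite{L26}, with a
structural dichotomy. The proof in \cite{LLLZ26} uses edge deletion, a
structure theorem for localized Perron vectors, and an edge-spectral
Tur\'an theorem.

Our main purpose is to prove Theorem \ref{Thm:NZ} without any of these
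tools. We obtain it in the following stronger form.

\begin{thm}\label{Thm:Main}
If $G$ has $m\geq66$ edges, $\lambda(G)\geq\sqrt m$, and $G$ is not a
star, then
\[
f(G)\geq\frac{(m-8\sqrt m-1)^2}{288}.
\]
In particular, $f(G)>\frac{m^2}{2000}$ for all $m\geq170$.
\end{thm}

The proof rests on one inequality for the number of 4-cycles through a
vertex. If all entries of the Perron vector are small, we average this
inequality over the vertices. Otherwise we apply it to a single vertex.
Separating cases by the largest Perron entry is also the approach of
\cite{LLLZ26}, and Lemma \ref{Lem:edge} below is in essence the first step
of Li's proof in \cite{L26}. The new ingredient is Lemma \ref{Lem:key},
which makes it unnecessary to modify the graph or to bound its maximum
degree.

With some more work, the same lemma gives Theorem \ref{Thm:LLZ} with an
explicit error term.

\begin{thm}\label{Thm:Sharp}
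If $G$ has $m$ edges, $\lambda(G)\geq\sqrt m$, and $G$ is not a star, then
$f(G)\geq\frac18m^2-301m^{3/2}$.
\end{thm}

The exponent $3/2$ cannot be lowered. As observed in \cite{NZ25}, for a
square $m$ one may attach pendant edges to $K_{\sqrt m+1}$ until there are
$m$ edges, and the resulting graph has $\frac18(m-1)(m-2\sqrt m)$
4-cycles.

We use the following notation. A vertex $v$ has neighborhood $N(v)$ and
degree $d(v)$, and lies on $q(v)$ 4-cycles. Two vertices $v,w$ have
$c(v,w)$ common neighbors. The adjacency matrix is $A$ and the maximum
degree is $\Delta$.

Sections \ref{Sec:Pre} and \ref{Sec:Main} contain the whole proof of
Theorem \ref{Thm:Main}, and hence of Theorem \ref{Thm:NZ}. Section
\ref{Sec:Sharp}, which is not needed for that proof, establishes Theorem
\ref{Thm:Sharp}. We close with a remark and a problem.

\section{Preliminaries}\label{Sec:Pre}

From now on, $G$ has $m\geq1$ edges and $\lambda:=\lambda(G)\geq\sqrt m$.
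Fix a nonnegative unit eigenvector $X=(x_v)$ for $\lambda$, and put
$\alpha=\max_v x_v$. We do not assume that $G$ is connected.

Since $A^2X=\lambda^2X$ and $\lambda^2\geq m$, every vertex $v$ satisfies
\begin{equation}\label{eq:eigen}
(m-d(v))x_v\leq\sum_{w\neq v}c(v,w)x_w.
\end{equation}
A 4-cycle through $v$ is given by the vertex $w$ opposite to $v$ and two
common neighbors of $v$ and $w$. Hence
\begin{equation}\label{eq:count}
2q(v)=\sum_{w\neq v}c(v,w)\bigl(c(v,w)-1\bigr),
\qquad\text{and}\qquad \sum_v q(v)=4f(G).
\end{equation}

\begin{lem}[cf.\ \cite{L26}]\label{Lem:edge}
If $G$ is not a star, then for every vertex $u$ there is an edge $ab$ of
$G-u$ with $x_a+x_b\geq x_u$.
\end{lem}

\begin{proof}
For $v=u$, the right side of \eqref{eq:eigen} is the sum of $x_w$ over all
paths $uzw$. An edge $ab$ of $G-u$ can be the last edge only of the paths
$uab$ and $uba$. Thus $(m-d(u))x_u\leq\sum_{ab\in E(G-u)}(x_a+x_b)$. This
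sum has $m-d(u)\geq1$ terms, so one of them is at least $x_u$.
\end{proof}

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Main}

\subsection{A key lemma}

\begin{lem}\label{Lem:key}
For every vertex $v$,
\begin{equation}\label{eq:local}
\sqrt{2q(v)}\geq(m-d(v))x_v-2\alpha\sqrt m.
\end{equation}
Moreover,
\begin{equation}\label{eq:global}
\sqrt{8f(G)}\geq(1-6\alpha^2)m.
\end{equation}
\end{lem}

\begin{proof}
Summing the entries of $\lambda X=AX$ gives
$\lambda\sum_w x_w=\sum_w d(w)x_w\leq2m\alpha$, so
$\sum_w x_w\leq2\alpha\sqrt m$. Every integer $c\geq0$ satisfies
$c\leq1+\sqrt{c(c-1)}$. By \eqref{eq:eigen}, the Cauchy--Schwarz
inequality and \eqref{eq:count},
\[
(m-d(v))x_v\leq\sum_w x_w+\sum_{w\neq v}x_w\sqrt{c(v,w)(c(v,w)-1)}
\leq2\alpha\sqrt m+\sqrt{2q(v)}.
\]
This is \eqref{eq:local}. Now multiply \eqref{eq:local} by $x_v$ and sum
over $v$. Using the Cauchy--Schwarz inequality and \eqref{eq:count} again,
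we get
\[
\sqrt{8f(G)}\geq\sum_v x_v\sqrt{2q(v)}
\geq m-\sum_v d(v)x_v^2-2\alpha\sqrt m\sum_v x_v
\geq m-2\alpha^2m-4\alpha^2m. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}

If $\alpha\leq\frac13$, then \eqref{eq:global} gives
$f(G)\geq\frac{m^2}{72}$. This suffices, as $0<m-8\sqrt m-1<m$ for
$m\geq66$.

Suppose that $\alpha>\frac13$, and let $x_u=\alpha$. By Lemma
\ref{Lem:edge}, some vertex $a\neq u$ has $x_a\geq\frac\alpha2$. Since
$d(u)+d(a)\leq m+1$, one of $u$ and $a$, say $v$, has
$d(v)\leq\frac{m+1}2$. Applying \eqref{eq:local} to $v$, we obtain
\[
\sqrt{2f(G)}\geq\sqrt{2q(v)}
\geq\frac{m-1}2\cdot\frac\alpha2-2\alpha\sqrt m
=\frac\alpha4\bigl(m-8\sqrt m-1\bigr)
\geq\frac{m-8\sqrt m-1}{12},
\]
and squaring gives the stated bound.

Finally, if $m\geq170$, then $m-8\sqrt m-1>0.38m$, and
$0.38^2/288>1/2000$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{Thm:Sharp}}\label{Sec:Sharp}

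In this section $G$ is not a star. We may assume that $\sqrt m>2408$, since
otherwise the bound to be proved is not positive. Inequality
\eqref{eq:global} already gives the constant $\frac18$ when $\alpha$ is
very small. For larger $\alpha$, we show that the least eigenvalue $\mu$
of $G$ is close to $-\lambda$, and then count closed walks as in
\cite{NZ25,LLZ26}.

\subsection{Two lemmas}

The first lemma is due to Li \cite{L26} when $\lambda>\sqrt m$. We include
a variant of his argument that also covers $\lambda=\sqrt m$.

\begin{lem}\label{Lem:degree}
We have $\Delta\leq\frac12(m+3\sqrt m)$.
\end{lem}

\begin{proof}
Let $d(u)=\Delta$, and choose an edge $ab$ of $G-u$ with
$\sigma:=x_a+x_b$ maximum. Then $x_u\leq\sigma$ by Lemma \ref{Lem:edge}.
Also $\sigma>0$, for otherwise every edge has an end at which $X$
vanishes, and $\lambda=X^TAX=0$.

Let $W=V(G)\setminus\{u,a,b\}$, and put $k_v=|N(v)\cap\{a,b\}|\leq2$ for
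$v\in W$. The eigenvalue equations give
\[
\lambda\sigma\leq3\sigma+\sum_{v\in W}k_vx_v,
\qquad
\lambda x_v\leq2\sigma+\sum_{w\in N(v)\cap W}x_w\quad(v\in W).
\]
Therefore
\[
\lambda(\lambda-3)\sigma\leq2\sigma\sum_{v\in W}k_v
+2\sum_{vw\in E(G[W])}(x_v+x_w)\leq2\sigma(m-\Delta).
\]
The lemma follows because $\lambda(\lambda-3)\geq m-3\sqrt m$.
\end{proof}

\begin{lem}\label{Lem:least}
We have $\mu\leq-\lambda+6/\alpha^2$ and
$\Delta\leq8\lambda^2\alpha^2+24\lambda/\alpha^2$.
\end{lem}

\begin{proof}
Define nonnegative vectors $R,S,Y$ by
\[
r_v=1-x_v/\alpha,\qquad s_v=x_v^2/\alpha,\qquad y_v=r_vx_v.
\]
Then $X=Y+S$. Put $Z=Y-S$, so that $|z_v|\leq x_v$ and $\|Z\|\leq1$.

If $x_u=\alpha$, then
$m\alpha\leq\lambda^2x_u=\sum_w(A^2)_{uw}x_w\leq\sum_w d(w)x_w$. Hence
\[
R^TAR=2m-\frac2\alpha\sum_w d(w)x_w+\frac{\lambda}{\alpha^2}
\leq\frac{\lambda}{\alpha^2}.
\]
As $\sum_v s_v=1/\alpha$, we have $S^TAS\leq1/\alpha^2$ and
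$\lambda x_v=(AS)_v+(AY)_v\leq1/\alpha+(AY)_v$. Furthermore,
$(AY)_v\leq\alpha(AR)_v$, and the Cauchy--Schwarz inequality gives
$(AY)_v^2\leq\sum_{w\in N(v)}r_w^2\leq(AR)_v$. Thus
\[
\lambda Y^TAY=\sum_v r_v\,\lambda x_v\,(AY)_v
\leq\sum_v r_v\Bigl(\frac{(AY)_v}{\alpha}+(AY)_v^2\Bigr)
\leq2R^TAR\leq\frac{2\lambda}{\alpha^2}.
\]
It follows that
\begin{equation}\label{eq:Z}
Z^TAZ+\lambda=2Y^TAY+2S^TAS\leq6/\alpha^2.
\end{equation}
Since $\mu<0$, we have $\mu\leq\mu\|Z\|^2\leq Z^TAZ$, and the first bound
is proved.

Next let $B=A-\lambda XX^T+\lambda ZZ^T$. By \eqref{eq:Z} and
$m\leq\lambda^2$, the sum of the squares of the entries of $B$ is
\[
2m-\lambda^2+\lambda^2\|Z\|^4+2\lambda Z^TAZ-2\lambda^2(X^TZ)^2
\leq2m+2\lambda Z^TAZ\leq12\lambda/\alpha^2.
\]
Row $v$ of $A$ has norm $\sqrt{d(v)}$, while each row of $XX^T$ or $ZZ^T$
has norm at most $\alpha$. Hence
$\sqrt\Delta\leq2\lambda\alpha+\sqrt{12\lambda}/\alpha$, which implies the
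second bound.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Sharp}}

If $\alpha^2\leq100/\sqrt m$, then \eqref{eq:global} gives
$8f(G)\geq m^2-1200m^{3/2}$. So assume that $\alpha^2>100/\sqrt m$; in
particular, $\alpha^2\lambda>100$.

Counting closed walks of length four gives the standard identity
$8f(G)=\operatorname{tr}A^4-2\sum_v d(v)^2+2m$ (see \cite{LL09}). The
Rayleigh inequality for the vector $(\sqrt{d(v)})_v$ shows that
\[
\sum_v d(v)^2=\sum_{vw\in E(G)}\bigl(d(v)+d(w)\bigr)
\leq\sum_{vw\in E(G)}\Bigl(\Delta+\sqrt{d(v)d(w)}\Bigr)
\leq m(\Delta+\lambda).
\]
By Lemma \ref{Lem:least} and Bernoulli's inequality,
$\operatorname{tr}A^4\geq\lambda^4+\mu^4
\geq2\lambda^4-24\lambda^3/\alpha^2$. Since $m\leq\lambda^2$, we obtain
\begin{equation}\label{eq:final}
\frac{8f(G)}{\lambda^4}\geq
2-\frac{24}{\alpha^2\lambda}-\frac{2\Delta}{\lambda^2}-\frac2\lambda.
\end{equation}

If $\alpha^2\leq\frac1{100}$, then $\Delta\leq0.32\lambda^2$ by Lemma
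\ref{Lem:least}, and the right side of \eqref{eq:final} is at least
$2-0.24-0.64-2/\lambda>1$. If $\alpha^2>\frac1{100}$, then by Lemma
\ref{Lem:degree} it is at least $1-2405/\sqrt m>0$. In both cases
$8f(G)\geq m^2-2405m^{3/2}$, as required. \hfill$\blacksquare$

\section{Concluding remarks}

The proof of Theorem \ref{Thm:Main} excludes stars only in Lemma
\ref{Lem:edge}, where they are the graphs for which the sum can be empty.
In particular, Lemma \ref{Lem:key} holds for every graph with
$\lambda(G)\geq\sqrt m$.

We have made no attempt to optimize the constant $301$ in Theorem
\ref{Thm:Sharp}. Following \cite{NZ25}, let $f(m)$ be the least value of
$f(G)$ among graphs with $m$ edges and $\lambda(G)>\sqrt m$. Li
\cite[Proposition 1.3]{L26} showed that, for $r\geq3$, attaching
$\frac12(r^2+r-2)$ pendant edges to one vertex of $K_r$ gives such a graph
with $m=r^2-1$. This graph has
$3\binom r4=\frac18m^2-(\frac34+o(1))m^{3/2}$ 4-cycles. Hence the quantity
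in the following problem lies between $\frac34$ and $301$.

\begin{prob}
Find $\displaystyle\limsup_{m\to\infty}\frac{m^2/8-f(m)}{m^{3/2}}$.
\end{prob}

\end{document}
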